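\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\su#1{{\sp{[#1]}}}
\def\zz#1{{\sb{[#1]}}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\ot{\otimes}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\ota{\otimes_{\cA}}
\def\cotc{\mathbin{\square_C}}
\def\cots{\mathbin{\square_S}}
\def\roN{\varrho^{N}}
\def\Mro{{}^{M}\!\varrho}
\def\htau{\widehat{\tau}}
\def\id{\mathrm{id}}
\def\M{{\bf M}}
\def\Vect{\mathbf{Vect}_k}
\def\Ra{\Rightarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{The structure theorem for Galois modules of $C$-rings}
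\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Brzezi\'nski and Turner which characterises principal Galois modules of a $C$-ring by the splitting of the canonical map. Both the Galois property and the injectivity of the module are read off from one naturality equation. The second part of their theorem, on Galois modules that need not be principal, is shown to be false as stated: an algebra of dimension four provides a counterexample. The missing hypothesis is identified and the corrected statement is proven.
\end{abstract}
\maketitle

\section{Introduction}

Schneider's structure theorems \cite{Sch:pri} describe situations in which half of the bijectivity of a canonical map implies the other half. The first of them was traced to a property of corings in \cite[Theorem~4.4]{Brz:gal}. To do the same for the second, Brzezi\'nski and Turner \cite{BrzTur:mat} worked with the {\em $C$-rings} of \cite[Section~6]{Brz:str}. These are bicomodules $\cA$ of a coalgebra $C$ with an associative product $\cA\cotc\cA\to\cA$ and a unit $\eta:C\to\cA$, both bicolinear. A right $\cA$-module $M$ which is a quasi-finite injector over $C$ has a dual left $\cA$-module $N$, a coendomorphism coalgebra $S$, and a canonical map $\beta:\cA\to N\cots M\subseteq N\ot M$. The main result of their paper, \cite[Theorem~3.11]{BrzTur:mat}, makes two assertions:
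\begin{enumerate}
\item $M$ is a principal Galois module if and only if $\cA\to N\ot M$ has a left $\cA$-linear retraction;
\item $M$ is a Galois module if and only if $\cA\to N\cots M$ has a left $\cA$-linear retraction.
\end{enumerate}

In Theorem~\ref{thm.main} we prove (1) and the `only if' part of (2) in full generality. {\em The `if' part of {\rm (2)} is false}, over every field and already for $C=k$ (Example~\ref{ex.counter}). We prove it under an additional condition which every Galois module satisfies, so that the equivalence is restored.

The proof of (1) in \cite{BrzTur:mat} is carried out on elements. It starts from a matrix ring context over the coalgebra $h_C(M,M)$, establishes the properties of the structure maps one at a time, and ends with five further calculations. The proof of the dual statement for corings (\cite[Theorem~4.4]{Brz:gal}, cf.\ \cite[Theorem~2.1]{BrzTurWri:str}) is more conceptual. It takes an adjunction with modules over the endomorphism ring, shows that the counit is invertible at the analogue of $N\ot M$, and passes to a direct summand. In its general form this is Sobral's theorem on comparison functors \cite{Sob:res}; see also \cite[1.5--1.11]{MesWis:gal}.

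Our argument needs neither the calculations of the first proof nor the adjunction over $S$ that the second would require. Its starting point is that the four structure maps in the theorem come from a single natural transformation
$$
u_Y:Y\to N\ot T(Y),\qquad T=M\ota-.
$$
The map $\beta$ and the $S$-coaction on $N$ are $u_\cA$ and $u_N$. The $S$-coaction on $M$ and the coproduct of $S$ are $T(u_\cA)$ and $T(u_N)$. Given a retraction $\chi$ of $\beta$, one writes down the naturality of $u$ with respect to $\chi$. This equation shows that $M$ is Galois, and its image under $T$ shows that $M$ is injective.

The use of naturality to split an equaliser is familiar from Beck's theorem \cite[Sections~VI.6--VI.7]{Mac:cat}. The retractions we obtain are the same maps as in \cite{BrzTur:mat}, and our proof of the easy implication in (1) is the one given there. No result of \cite{BrzTur:mat} is assumed: Section~\ref{sec.coend} constructs all the objects that enter the statement.\bigskip

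\noindent{\bf Notation.} Throughout, $k$ is a field, $C$ is a $k$-coalgebra, $\M^C$ is the category of its right comodules, and $\cA$ is a $C$-ring. We write $C$-coactions as $m\mapsto m\zz0\ot m\zz1$ and $y\mapsto y\zz{-1}\ot y\zz0$. Summation is suppressed, also in elements $m\ot y$ of a cotensor product. A left $\cA$-module is a left $C$-comodule $Y$ with a colinear associative action $\cA\cotc Y\to Y$, $a\ot y\mapsto ay$, such that $\eta(y\zz{-1})y\zz0=y$. Right modules are defined symmetrically, and $\cA$-linear maps are required to be $C$-colinear. For a vector space $V$, the (co)module structure of $Y\ot V$ comes from $Y$. Statements and numbers quoted from \cite{BrzTur:mat} are those of the arXiv version.

\section{The coendomorphism coalgebra of a module}\label{sec.coend}

In this section we derive the structure maps, and all their properties needed later, from the pairing between $M$ and its dual.

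\subsection{The dual of a quasi-finite injector}
A right $C$-comodule $M$ is a {\em quasi-finite injector} if the functor $-\ot M:\Vect\to\M^C$ has an exact left adjoint $h_C(M,-)$. Fix such an $M$ and put $N=h_C(M,C)$. We use the following standard fact \cite[Proposition~2.1]{Tak:Mor} (cf.\ \cite[12.8]{BrzWis:cor}): a $k$-linear left exact functor $F:\M^C\to\Vect$ preserving direct sums is isomorphic to $-\cotc F(C)$, where $F(C)$ has the left coaction $F(\Delta_C)$. Thus the unit and counit of the adjunction take the form
$$
\varphi_X:X\to (X\cotc N)\ot M,\qquad \nu_V:V\ot (M\cotc N)\to V.
$$
Identify $C\cotc N$ with $N$ and set
$$
\sigma=\varphi_C:C\to N\ot M,\qquad \htau=\nu_k:M\cotc N\to k.
$$
We write $\sigma(c)=c\su1\ot c\su2$ and $\htau(m\ot n)=\<m,n\>$. The same bracket denotes the map $\htau\ot V:M\cotc(N\ot V)\to V$.

Naturality with respect to maps $k\to V$ gives $\nu_V=V\ot\htau$ and $\varphi_{V\ot C}=V\ot\sigma$. Naturality with respect to the coaction $X\to X\ot C$ then gives $\varphi_X(x)=x\zz0\ot\sigma(x\zz1)$. For $X=C$ this says that the right colinear map $\sigma$ is also left colinear. The triangle identities at $k$ and at $C$ become
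\begin{equation}\label{eq.tri}
\<m\zz0,m\zz1\su1\>\,m\zz1\su2=m,\qquad
n\zz{-1}\su1\,\<n\zz{-1}\su2,n\zz0\>=n .
\end{equation}
They allow one to define and to compare maps into $N\ot V$ by pairing them with $M$.

\begin{lemma}\label{lem.pair}
Let $Y$ be a left $C$-comodule and $g:M\cotc Y\to V$ a linear map. There is exactly one left colinear map $f:Y\to N\ot V$ such that $\<m,f(y)\>=g(m\ot y)$ on $M\cotc Y$, namely
\begin{equation}\label{eq.f}
f(y)=y\zz{-1}\su1\ot g(y\zz{-1}\su2\ot y\zz0).
\end{equation}
\end{lemma}
\begin{proof}
Since $\sigma$ is bicolinear, \eqref{eq.f} is well defined and colinear. On $M\cotc Y$ we have $m\ot y\zz{-1}\ot y\zz0=m\zz0\ot m\zz1\ot y$, so the first identity in \eqref{eq.tri} gives $\<m,f(y)\>=g(m\ot y)$. By the second identity, every colinear $f$ satisfies $f(y)=y\zz{-1}\su1\ot\<y\zz{-1}\su2,f(y\zz0)\>$, which proves uniqueness.
\end{proof}

\subsection{The structure maps}
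From now on $M$ is also a right $\cA$-module. By Lemma~\ref{lem.pair}, the rule
\begin{equation}\label{eq.act}
\<m,an\>=\<ma,n\>
\end{equation}
defines a colinear map $\cA\cotc N\to N$. By uniqueness it makes $N$ a left $\cA$-module, because
\begin{gather*}
\<m,a(a'n)\>=\<(ma)a',n\>=\<m,(aa')n\>,\\
\<m,\eta(n\zz{-1})n\zz0\>=\<m\zz0\eta(m\zz1),n\>=\<m,n\>.
\end{gather*}

For a left $\cA$-module $Y$, let $T(Y)=M\ota Y$ be the coequaliser of the two maps $M\cotc\cA\cotc Y\to M\cotc Y$ given by the actions, and let $m\ota y$ be the class of $m\ot y$. The functor $T$ commutes with $-\ot V$, since the latter is exact. We identify $T(\cA)$ with $M$ by $m\ota a\mapsto ma$, whose inverse is $m\mapsto m\zz0\ota\eta(m\zz1)$. Lemma~\ref{lem.pair} defines a colinear map
\begin{equation}\label{eq.u}
u_Y:Y\to N\ot T(Y),\qquad \<m,u_Y(y)\>=m\ota y.
\end{equation}

\begin{lemma}\label{lem.u}
The maps $u_Y$ are $\cA$-linear, $u_{Y\ot V}=u_Y\ot V$, and every $\cA$-linear map $f:Y\to Z$ satisfies
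\begin{equation}\label{eq.nat}
u_Z\circ f=(N\ot T(f))\circ u_Y.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from uniqueness in Lemma~\ref{lem.pair}, as
$$
\<m,a\,u_Y(y)\>=\<ma,u_Y(y)\>=ma\ota y=m\ota ay=\<m,u_Y(ay)\>.
$$
The others are evident from the formula $u_Y(y)=y\zz{-1}\su1\ot(y\zz{-1}\su2\ota y\zz0)$.
\end{proof}

Now put $S=T(N)$, $\eps_S(m\ota n)=\<m,n\>$, and
\begin{equation}\label{eq.dict}
\beta=u_\cA,\qquad \roN=u_N,\qquad \Mro=T(\beta),\qquad \Delta_S=T(\roN).
\end{equation}

\begin{corollary}\label{cor.S}
With these maps $S$ is a coalgebra, $N$ is a right $S$-comodule and $M$ is a left $S$-comodule. Moreover, $N\cots M$ is an $\cA$-submodule of $N\ot M$ containing $\beta(\cA)$.
\end{corollary}
\begin{proof}
Equation \eqref{eq.nat} for $f=\roN$ and for $f=\beta$ reads
$$
(\roN\ot S)\circ\roN=(N\ot\Delta_S)\circ\roN,\qquad
(\roN\ot M)\circ\beta=(N\ot\Mro)\circ\beta.
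$$
So $\roN$ is coassociative, and $\beta$ takes values in $N\cots M$, the kernel of the $\cA$-linear map $\roN\ot M-N\ot\Mro$. The images of these two equations under $T$ are the coassociativity of $\Delta_S$ and of $\Mro$. The right counit law for $\roN$ is the second identity in \eqref{eq.tri}, and $T$ turns it into that for $\Delta_S$. The left counit laws for $\Delta_S$ and $\Mro$ are \eqref{eq.u} for $Y=N$ and $Y=\cA$.
\end{proof}

\begin{remark}\label{rem.same}
Written out by means of \eqref{eq.f}, definitions \eqref{eq.act} and \eqref{eq.dict} become
\begin{align*}
an&=a\zz{-1}\su1\<a\zz{-1}\su2a\zz0,n\>,\\
\beta(a)&=a\zz{-1}\su1\ot a\zz{-1}\su2a\zz0,\\
\roN(n)&=n\zz{-1}\su1\ot(n\zz{-1}\su2\ota n\zz0),\\
\Delta_S(m\ota n)&=(m\zz0\ota m\zz1\su1)\ot(m\zz1\su2\ota n),\\
\Mro(m)&=(m\zz0\ota m\zz1\su1)\ot m\zz1\su2 .
\end{align*}
For the last line, evaluate $T(\beta)$ at $m\zz0\ota\eta(m\zz1)$ and note that $\beta\circ\eta=\sigma$, by the colinearity of $\eta$ and $\sigma$ and the unitality of $M$. These are the formulae of \cite[Section~3]{BrzTur:mat}. Hence $S$ is the {\em $\cA$-coendomorphism coalgebra} $E_\cA(M)$ of that paper, and the actions, coactions and canonical map agree with those used there.
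\end{remark}

\section{Splittings of the canonical map}

We keep the assumptions of Section~\ref{sec.coend}. Denote by $\iota:N\cots M\to N\ot M$ the inclusion, and write $\beta=\iota\circ\hat\beta$.

\subsection{The structure theorem}

\begin{definition}[{\cite[Definition~3.6]{BrzTur:mat}}]
The module $M$ is {\em Galois} if $\hat\beta:\cA\to N\cots M$ is bijective, and {\em principal Galois} if in addition the left $S$-comodule $M$ is injective.
\end{definition}

As $k$ is a field, the cofree comodule $S\ot M$ is injective. Thus $M$ is injective exactly when $\Mro:M\to S\ot M$ has an $S$-colinear retraction.

\begin{theorem}\label{thm.main}
Suppose that the right $\cA$-module $M$ is a quasi-finite injector over $C$.
\begin{enumerate}
\item These two conditions are equivalent:
\begin{enumerate}
\item $\beta$ has a left $\cA$-linear retraction $\chi:N\ot M\to\cA$;
\item $M$ is principal Galois.
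\end{enumerate}
\item These two conditions are equivalent:
\begin{enumerate}
\item $\hat\beta$ has a left $\cA$-linear retraction $\hat\chi:N\cots M\to\cA$, and the map $T(\iota):M\ota(N\cots M)\to S\ot M$ is injective;
\item $M$ is Galois.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
For any $k$-linear retraction $\delta$ of $\Mro$, consider the $\cA$-linear map
$$
p_\delta=(N\ot\delta)\circ(\roN\ot M):N\ot M\to N\ot M.
$$
It fixes $N\cots M$ pointwise, since $\roN\ot M$ and $N\ot\Mro$ agree there.

(1) (a) $\Ra$ (b) The map $\delta=T(\chi)$ is a retraction of $T(\beta)=\Mro$. Equation \eqref{eq.nat} for $f=\chi$ reads
\begin{equation}\label{eq.key}
\beta\circ\chi=(N\ot\delta)\circ(\roN\ot M).
\end{equation}
The right hand side is $p_\delta$, so the injective map $\hat\beta$ is also surjective. Applying $T$ to \eqref{eq.key} we get
$$
\Mro\circ\delta=(S\ot\delta)\circ(\Delta_S\ot M).
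$$
So $\delta$ is colinear, and $M$ is an injective $S$-comodule.

(1) (b) $\Ra$ (a) Choose a colinear retraction $\delta$ of $\Mro$. As $\roN\ot M$ takes values in $N\cots(S\ot M)$, the map $p_\delta$ takes values in $N\cots M$. Take $\chi=\hat\beta^{-1}\circ p_\delta$.

(2) (a) $\Ra$ (b) Since $T(\iota)$ is injective, there is a linear map $\delta:S\ot M\to M$ with $\delta\circ T(\iota)=T(\hat\chi)$. Then $\delta\circ\Mro=T(\hat\chi\circ\hat\beta)=\id$. Equation \eqref{eq.nat} for $\hat\chi$ and for $\iota$ gives
$$
\beta\circ\hat\chi=(N\ot\delta)\circ(N\ot T(\iota))\circ u_{N\cots M}=p_\delta\circ\iota=\iota .
$$
Hence $\hat\chi$ is the inverse of $\hat\beta$.

(2) (b) $\Ra$ (a) Take $\hat\chi=\hat\beta^{-1}$. The map $T(\iota)=\Mro\circ T(\hat\beta)^{-1}$ is injective.
\end{proof}

\begin{remark}
Part (1) is exactly \cite[Theorem~3.11(1)]{BrzTur:mat}. Part (2) differs from \cite[Theorem~3.11(2)]{BrzTur:mat} by the condition on $T(\iota)$. The proof given there refers back to the argument for (1). That argument applies $N\ot\delta$ to an equality in $N\ot S\ot M$, whereas $\hat\chi$ induces a map only on $T(N\cots M)$, which need not embed in $S\ot M$.

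The condition on $T(\iota)$ is automatic if $T$ preserves injective maps. It is also automatic if $M$ is an injective $S$-comodule, in particular if $S$ is cosemisimple, because $p_\delta$ splits $\iota$ when $\delta$ is colinear. In these cases the original form of (2) holds.
\end{remark}

\subsection{A split canonical map which is not bijective}
It remains to show that the condition on $T(\iota)$ cannot be omitted.

\begin{example}\label{ex.counter}
Let $C=k$, so that a $C$-ring is a $k$-algebra. Write $I$ for the identity of $\mathrm{Mat}_2(k)$ and $E_{ij}$ for its matrix units. Consider Schur's five-dimensional commutative algebra \cite{Schur}
$$
\cB=\left\{\begin{pmatrix}\lambda I&X\\0&\lambda I\end{pmatrix}\;\middle|\;\lambda\in k,\ X\in\mathrm{Mat}_2(k)\right\}\subseteq\mathrm{Mat}_4(k),
$$
and its four-dimensional subalgebra $\cA$, in which $X$ ranges over the span of $I$, $E_{12}$ and $E_{21}$. Let $M=k^4$ be the right $\cA$-module of row vectors. Then $M$ is a quasi-finite injector over $C$ and $\hat\beta$ has a left $\cA$-linear retraction, but $M$ is not Galois.
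\end{example}

\begin{proof}
The functor $-\ot M$ has the exact left adjoint $-\ot N$, where $N$ is the space of column vectors and $\<m,n\>=mn$. Identify $N\ot M$ with $\mathrm{Mat}_4(k)$ by $n\ot m\mapsto nm$. Then $\sigma(1)$ is the identity matrix, $\cA$ acts on $N$ and on $N\ot M$ by left multiplication, and $\beta$ is the inclusion.

Let a prime denote the commutant in $\mathrm{Mat}_4(k)$. The linear forms on $S=M\ota N$ are the maps $\xi_b:m\ota n\mapsto mbn$ with $b\in\cA'$. By Remark~\ref{rem.same}, $N\ot\xi_b\ot M$ sends $(\roN\ot M)(x)$ to $bx$ and $(N\ot\Mro)(x)$ to $xb$, for all $x\in N\ot M$. Therefore $N\cots M=\cA''$.

A block matrix $\left(\begin{smallmatrix}P&Q\\U&W\end{smallmatrix}\right)$ commutes with $\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)$ if and only if $XU=UX=0$ and $PX=XW$. Taking $X=I$ gives $U=0$ and $P=W$. Taking $X=E_{12}$ and $X=E_{21}$ then forces $P$ to be scalar. Hence $\cA'=\cB$. Since $\cB$ is commutative and contains $\cA$, we have $\cB\subseteq\cB'\subseteq\cA'=\cB$, and so $\cA''=\cB$. Thus $\hat\beta$ is the proper inclusion $\cA\subset\cB$, and $M$ is not Galois.

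Finally, $\cB=\cA\oplus kz$ with $z=\left(\begin{smallmatrix}0&E_{11}\\0&0\end{smallmatrix}\right)$, and $kz$ is an ideal of $\cB$. The projection onto $\cA$ along $kz$ is a left $\cA$-linear retraction of $\hat\beta$.
\end{proof}

The retraction in Example~\ref{ex.counter} is a map of $\cA$-bimodules and of algebras, so asking for either property would not rescue the original assertion. The example does not affect the application to weak Galois coextensions in \cite[Section~5]{BrzTur:mat}. There $M=N=C$ and the retraction is defined on all of $C\ot C$, so only part (1) of the theorem is used.

\end{document}
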